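# Interacting Scalar Fields in a Pseudo-Euclidean Field Space: Global Solutions for Arbitrary Initial Data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Free scalar fields with an indefinite field-space metric are stable, although their energy is unbounded below. We extend this to a family of interacting, Lorentz invariant theories with polynomial potentials in four dimensions. A null combination of positive and negative energy fields serves as the quartic coupling of further scalar fields. We prove that all smooth initial data, of any size, have global smooth solutions if and only if the mass matrix is positive on that null direction. In the simplest model this means that the negative energy field is lighter than its partner. For the conformally invariant members of the family, every solution with compactly supported data is moreover bounded, stable and asymptotically free. On de Sitter space we obtain boundedness of all solutions in a model with diagonal mass terms.

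## Introduction

In Chapter 3 of [1], Pavšič studied oscillators and scalar fields whose kinetic terms have both signs. He showed that the zero point energies cancel in split signature, and that negative energy does not destabilize the free motion. The usual objection concerns interactions. When a negative energy field (a *ghost*) is coupled to an ordinary field, both can grow at fixed total energy, and energy conservation no longer prevents a singularity.

In mechanics this objection has been answered by numerical examples [2] and by integrable models in which every trajectory is bounded [3,4]. Less is known in field theory.

- Smilga calls a ghost *benign* if no solution blows up [5]. Damour and Smilga [6] obtain benign theories, also in four dimensions, by pairing a nonlinear field with its linearization. These systems are triangular: the nonlinear field does not feel its partner.
- Golovnev [7] proves global existence when all forces are bounded, which excludes polynomial interactions.
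- Polynomial interactions have been studied numerically in two dimensions [8]. In four dimensions, Held [9] shows that known theorems give stability for small data. For large data he gives numerical evidence in spherical symmetry.

Here we treat arbitrary data, without symmetry, in four-dimensional polynomial theories in which the ghost and the ordinary fields act on each other. Result 1 gives a sharp criterion for global regularity. Results 2 and 3 give stability for all time. To my knowledge these are the first large-data theorems for such theories.

Several of the tools are old. Positivity of retarded kernels gives one-sided bounds in [10,11]. The retarded kernel of $\Box^2$ is constant inside the light cone [12,13]. Energy estimates with a weight whose gradient is causal are used in [14], the light cone estimate of Sec. 3.2 goes back to Jörgens [15], and the conformal method is that of [16]. The new point is that an ordinary field and a ghost together can form a coupling constant whose singular part grows along every future causal direction. This replaces the missing positive energy.

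## 1. A system of three scalar fields

We use the signature $(+---)$ and $\Box=\partial_t^2-\Delta$. Let us take the two fields of [1, Sec. 3.3], allow their masses to differ, and couple them to a third field:

$$
\begin{aligned}
{\cal L}={}&\tfrac12\big[(\partial\phi_1)^2-m_1^2\phi_1^2\big]-\tfrac12\big[(\partial\phi_2)^2-m_2^2\phi_2^2\big]\\
&+\tfrac12\big[(\partial\chi)^2-m^2\chi^2\big]-\kappa(\phi_1+\phi_2)\chi^4,\qquad \kappa>0 .
\end{aligned}\tag{1}
$$

The sum $\phi=\phi_1+\phi_2$ satisfies a Pais–Uhlenbeck equation [17]:

$$
(\Box+m_1^2)(\Box+m_2^2)\phi=\kappa(m_1^2-m_2^2)\chi^4,\qquad (\Box+m^2)\chi+4\kappa\phi\chi^3=0 .\tag{2}
$$

The following picture motivates the proof. Where $\phi<0$, the self-interaction of $\chi$ is attractive, and $\chi$ may start to collapse. At short distances, however, $\phi$ is proportional to the integral of $(m_1^2-m_2^2)\chi^4$ over the solid past light cone. A collapse makes this integral diverge. If $m_1>m_2$, the coupling therefore turns repulsive before a singularity is reached.

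## 2. Field spaces of arbitrary signature

Let $\Phi\in\mathbb R^d$ and $\chi\in\mathbb R^n$. Let $\gamma$ and $M$ be real symmetric matrices, with $\gamma$ invertible, and let $\ell\neq0$ be a covector. We consider

$$
{\cal L}=\tfrac12\gamma_{ab}\,\partial_\mu\Phi^a\partial^\mu\Phi^b-\tfrac12M_{ab}\Phi^a\Phi^b+\tfrac12\partial_\mu\chi\cdot\partial^\mu\chi-\phi\,U(\chi)-U_0(\chi),\qquad \phi=\ell_a\Phi^a .\tag{3}
$$

Here $U$ is a polynomial of degree four whose quartic part is positive definite. The polynomial $U_0$ has degree at most four and may have any sign. Gradients in $\chi$ are denoted by primes. We assume $U(0)=0$ and $U_0'(0)=0$, so that zero is a solution.

With $A=\gamma^{-1}M$, the equations of motion are

$$
(\Box+A)\Phi=-\gamma^{-1}\ell\,U(\chi),\qquad \Box\chi=-\phi\,U'(\chi)-U_0'(\chi).\tag{4}
$$

We introduce the numbers

$$
\mu_j=\ell^{T}A^j\gamma^{-1}\ell .\tag{5}
$$

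Thus $\mu_0$ is the square of the vector $\gamma^{-1}\ell$ in the metric $\gamma$, and $\mu_1$ is the value of the quadratic form $M$ on that vector.

**Result 1.** *Suppose $\mu_0\ge0$.*

*(i) If $\mu_0=0$ and $\mu_1>0$, all smooth Cauchy data on $\mathbb R^3$ have a unique smooth solution of (4) on the whole of Minkowski space. It depends continuously on the data, in the sense of $C^\infty$ convergence on compact sets.*

*(ii) Otherwise there are smooth, compactly supported data whose solution becomes unbounded in finite time.*

For the model (1) we have $\mu_0=0$ and $\mu_1=m_1^2-m_2^2$. Hence *that model is free of blow-up exactly when the ghost is lighter than its partner*.

If $\gamma$ is positive definite, then $\mu_0>0$ and blow-up occurs. In this family a ghost is thus necessary for regularity. On the other hand, every indefinite $\gamma$ admits $\ell$ and $M$ satisfying (i). For instance, take $m=m_2<m_1$ in (1) and adjoin a free ghost of mass $m_1$. The signature is then $(++--)$ with pairwise equal masses, so the free zero point energies cancel as in [1].

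> **Box 1: Standard facts about wave equations**
>
> For $p=(t,\mathbf x)$ with $t\ge 0$, let $\Gamma_p=\{(t',\mathbf y):0\le t'\le t-|\mathbf x-\mathbf y|\}$. For a system $\Box u=F(u)$ with $F$ smooth and $F(0)=0$, the following holds [18].
>
> (a) A smooth solution on $\Gamma_p$ is determined by its data on the base of $\Gamma_p$.
>
> (b) Smooth, compactly supported data have a smooth solution, compactly supported at each time, on a maximal interval $[0,T_*)$. If $T_*<\infty$, the solution is unbounded on $[0,T_*)\times\mathbb R^3$. On closed subintervals it depends continuously in $C^\infty$ on data supported in a fixed ball.
>
> Let $Kf$ be the solution of $\Box z=f$ with zero data at $t=0$.
>
> (c) The Strichartz estimate [19, Cor. 1.3], with the admissible pairs $(3,6)$ and $(6,3)$, gives a constant $C_S$ independent of $\tau$ such that
> $$\|Kf\|_{L^3([0,\tau];L^6)}\le C_S\|f\|_{L^{6/5}([0,\tau];L^{3/2})}.$$

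## 3. The coupling constant as a dynamical field

In this section we prove Result 1(i). By time reversal it suffices to treat $t\ge0$. By (a), it also suffices to treat compactly supported data, since general data can be cut off outside larger and larger balls and the resulting solutions patched together.

Suppose then that $T_*<\infty$. Below we fix a number $\delta\in(0,1]$ that depends only on the Lagrangian. Restarting the solution at a later time, we may assume $T_*\le\delta$. We shall show that the fields are bounded on $S=[0,T_*)\times\mathbb R^3$, contradicting (b). The constants $C$ may depend on the data at the new initial time, but not on the point of $S$.

### 3.1 The retarded solution

Put $\sigma=t^2-|\mathbf x|^2$. The retarded Green's function of $\Box+A$ is

$$
G=\frac{\delta(t-|\mathbf x|)}{4\pi|\mathbf x|}-\frac{\theta(t-|\mathbf x|)}{8\pi}\sum_{j\ge0}\frac{(-\sigma/4)^j}{j!\,(j+1)!}\,A^{j+1}.\tag{6}
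$$

This is the Klein–Gordon formula. It is an entire series in the squared mass, so it holds for any matrix $A$.

Since $\mu_0=0$, the singular term drops out of the equation for $\phi$, and

$$
\phi(p)=\phi_{\rm free}(p)+\int_{\Gamma_p}k(\sigma)\,U(\chi(q))\,d^4q,\qquad
k(\sigma)=\frac1{8\pi}\sum_{j\ge0}\frac{\mu_{j+1}(-\sigma/4)^j}{j!\,(j+1)!}.\tag{7}
$$

Now $\sigma=(p-q)^2$, and $\phi_{\rm free}$ is obtained from the solution of $(\Box+A)\Phi=0$ with the same data. Because $k(0)=\mu_1/8\pi>0$, we can fix $\delta$ so that $\delta^2\max_{[0,1]}|k'|\le k(0)/8$.

Choose $C_0$ such that $Q=U+C_0$ satisfies

$$
c(1+|\chi|^4)\le Q(\chi)\le C(1+|\chi|^4),\qquad c>0,\tag{8}
$$

and define the smooth function

$$
I(p)=k(0)\int_{\Gamma_p}Q(\chi(q))\,d^4q .\tag{9}
$$

The cone $\Gamma_p$ grows when $p$ moves in any future causal direction. Therefore

$$
\partial_tI\ge|\nabla I|,\qquad 0\le I(q)\le I(p)\quad\text{for } q\in\Gamma_p .\tag{10}
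$$

The remainder $\rho=\phi-I$ equals

$$
\rho=\phi_{\rm free}-C_0\int_{\Gamma_p}k(\sigma)\,d^4q+\int_{\Gamma_p}\big(k(\sigma)-k(0)\big)Q\,d^4q .
$$

The first two terms and their time derivatives are bounded on $S$. The last term is at most $I/8$ in absolute value. Its integrand vanishes on the mantle of the cone, so its time derivative is $\int_{\Gamma_p}2(t-t')k'(\sigma)Q\,d^4q$. Hence

$$
|\rho|\le\tfrac18I+C,\qquad |\partial_t\rho|\le C(1+I).\tag{11}
$$

### 3.2 The region of bounded coupling

We first show that *for every $L$ there is a number $B(L)$ such that*

$$
p\in S,\quad I(p)\le L\quad\Longrightarrow\quad|\chi(p)|\le B(L).\tag{12}
$$

The sign of $\phi$ plays no role in this step, and the constants may depend on $L$.

Let $p=(t,\mathbf x)$ and $I(p)\le L$. By (8)–(11), $\phi$ is bounded on $\Gamma_p$, and

$$
\int_{\Gamma_p}|\chi|^4\le C,\qquad |\Box\chi|\le C(1+|\chi|^3)\quad\text{on }\Gamma_p .
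$$

Set $f=1_{\Gamma_p}\Box\chi$ and $z=Kf$. On $\Gamma_p$ the difference $\chi-z$ is the free wave with the data of $\chi$, which is bounded. Consequently

$$
|f|\le C\,1_{\Gamma_p}+F|z|,\qquad F=C|z|^2\,1_{\Gamma_p},\qquad \|F\|_{L^2(\mathbb R^4)}\le C.\tag{13}
$$

Divide $[0,t]$ at points $0=\tau_0<\dots<\tau_J=t$ so that $C_S\|F\|_{L^2}\le\frac12$ on each time slab. By (13) this can be done with $J\le C$. The numbers $Z_j=\|z\|_{L^3([0,\tau_j];L^6)}$ are finite, because $f$ is bounded with compact support. From (c) and Hölder's inequality,

$$
Z_j\le C+C_S\|F\|_{L^2}\,Z_{j-1}+\tfrac12Z_j .
$$

Starting from $Z_0=0$ we obtain $Z_J\le C$. It follows that

$$
\|f\|_{L^1([0,t];L^2)}\le C(1+Z_J^3)\le C.\tag{14}
$$

Let $v(\mathbf y)=z(t-|\mathbf x-\mathbf y|,\mathbf y)$ for $|\mathbf y-\mathbf x|\le t$. The energy flux of $z$ through the mantle of $\Gamma_p$ is $\frac12\int|\nabla v|^2d\mathbf y$. Since $z$ has zero data, the energy inequality bounds this flux by $C\|f\|^2_{L^1L^2}$. Also $v$ vanishes on the boundary of the ball, so (14) and Sobolev's inequality give $\|v\|_{L^6}\le C$.

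Finally, Kirchhoff's formula and the Cauchy–Schwarz inequality give

$$
|z(p)|\le C\int_{|\mathbf y-\mathbf x|\le t}\frac{1+|v|^3}{|\mathbf x-\mathbf y|}\,d\mathbf y\le C\big(1+\|v\|_{L^6}^3\big)\le C .
$$

This proves (12).

### 3.3 The weighted energy

It remains to bound $I$. Put $N=1+I$. By (8) and (11),

$$
\phi Q+U_0\ge\big(\tfrac78N-C_1\big)Q .
$$

Where $N\ge8C_1$, the right hand side is at least $\frac34NQ$. Where $N<8C_1$, the function $Q$ is bounded, by (12). So there is a constant $C_2$ for which the density

$$
e=\tfrac12|\partial_t\chi|^2+\tfrac12|\nabla\chi|^2+\phi Q+U_0+C_2
$$

and the current $\mathbf j=\partial_t\chi\cdot\nabla\chi$ satisfy

$$
e\ge|\mathbf j|+\tfrac34NQ\qquad\text{everywhere on }S.\tag{15}
$$

Since $Q'=U'$, the equation for $\chi$ implies $\partial_te-\nabla\cdot\mathbf j=Q\,\partial_t\phi$. The right hand side is the power supplied by the $\Phi$ sector, and we have no upper bound on $\partial_tI$. We absorb this term with the weight $w=N^{-3/2}$:

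$$
\partial_t(we)-\nabla\cdot(w\mathbf j)=wQ(\partial_tI+\partial_t\rho)-\frac{3w}{2N}\big(e\,\partial_tI-\mathbf j\cdot\nabla I\big).\tag{16}
$$

By (10) and (15), the last bracket is at least $\frac34NQ\,\partial_tI$. Using also (11), the right hand side of (16) is at most

$$
\big(1-\tfrac98\big)wQ\,\partial_tI+CwNQ\le C\,we .
$$

We integrate this inequality over the part of $\Gamma_p$ below time $\tau$. The outgoing flux through the mantle is nonnegative, by (15). Initially $w=1$ and $e$ is bounded. Gronwall's lemma therefore gives

$$
\frac34\int_{|\mathbf y-\mathbf x|\le t-\tau}N^{-1/2}Q\,d\mathbf y\le\int_{|\mathbf y-\mathbf x|\le t-\tau}we\,d\mathbf y\le C,\qquad 0\le\tau\le t .
$$

On $\Gamma_p$ we have $N\le N(p)$. Integrating over $\tau$ and recalling (9), we arrive at

$$
I(p)\le C\big(1+I(p)\big)^{1/2}.\tag{17}
$$

Hence $I$ is bounded on $S$. By (12) so is $\chi$, and by (4) and (6) so is $\Phi$. This contradicts (b), so $T_*=\infty$. Uniqueness and continuous dependence follow from (a) and (b). Result 1(i) is proved.

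## 4. Blow-up in the remaining cases

Let now $\mu_0>0$, or $\mu_0=0$ and $\mu_1\le0$. For solutions that depend on $t$ only,

$$
\phi(t)=\phi_{\rm free}(t)+\int_0^th(t-\tau)\,U(\chi(\tau))\,d\tau,\qquad h(t)=-\mu_0t+\tfrac16\mu_1t^3+O(t^5).\tag{18}
$$

In both cases $h(t)\le Ct^5$ on $[0,1]$.

The quartic part of $U$ is positive definite. So there are $a,b\ge1$ such that, whenever $\phi\le-a$ and $|\chi|\ge b$,

$$
0\le U\le C|\chi|^4,\qquad -\chi\cdot(\phi U'+U_0')\ge|\chi|^4 .
$$

Take vanishing initial velocities, fix $\Phi(0)$ with $\phi(0)=-a-2$, and let $y=|\chi|^2$ start at a value $y_0>b^2$. As long as $\phi\le-a$, we have $\ddot y\ge y^2$ and $y\ge y_0$.

We use a test function, as in [20]. Set $Y(t)=\int_0^t(t-\tau)^5y^2d\tau$. Two integrations by parts and the Cauchy–Schwarz inequality give

$$
Y\le\int_0^t(t-\tau)^5\ddot y\,d\tau=-5t^4y_0+20\int_0^t(t-\tau)^3y\,d\tau\le20\,(t^2Y/2)^{1/2}.
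$$

Thus $Y\le200\,t^2$, and (18) gives $\phi\le\phi_{\rm free}+Ct^2$, with $C$ independent of $y_0$.

Choose $t_1\in(0,1]$, independent of $y_0$, so that $\phi_{\rm free}+Ct^2\le-a-1$ on $[0,t_1]$. By continuity, the condition $\phi\le-a$ then persists on $[0,t_1]$ for as long as the solution exists. If it existed up to $t_1$, we would have

$$
\tfrac16y_0^2t_1^6\le Y(t_1)\le200\,t_1^2 ,
$$

which is false for large $y_0$. So the solution becomes unbounded by time $t_1$.

Now cut off these data outside the ball $|\mathbf x|\le2$. By (a), this does not change the solution at $\mathbf x=0$ for $t\le1$, as long as it exists. The cut-off solution therefore has $T_*\le t_1$, and Result 1(ii) follows from (b).

## 5. The conformally invariant case

Let $U$ and $U_0$ be homogeneous quartic forms. Take $\Phi=(\phi,\psi)$ and

$$
{\cal L}=-\partial_\mu\phi\,\partial^\mu\psi-\tfrac12\psi^2+\tfrac12\partial_\mu\chi\cdot\partial^\mu\chi-\phi\,U(\chi)-U_0(\chi).\tag{19}
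$$

The $\Phi$ sector has signature $(+-)$, with $\mu_0=0$ and $\mu_1=1$. The equations of motion are

$$
\Box\phi=\psi,\qquad\Box\psi=U(\chi),\qquad\Box\chi+\phi U'(\chi)+U_0'(\chi)=0 .\tag{20}
$$

The coupling is cyclic: $\chi$ drives $\psi$, which drives $\phi$, which acts on $\chi$. By *free solutions* we mean those with $U=U_0=0$. We write

$$
r=|\mathbf x|,\qquad \langle s\rangle=\sqrt{1+s^2},\qquad \Omega=\frac{2}{\langle t+r\rangle\langle t-r\rangle},
$$

and $\partial$ denotes the spacetime gradient.

**Result 2.** *Every solution of (20) with smooth, compactly supported data is global and has the following properties.*

*(i) On all of Minkowski space, and for every multi-index $\alpha$,*
$$|\partial^\alpha\phi|\le C_\alpha,\qquad|\partial^\alpha\psi|+|\partial^\alpha\chi|\le C_\alpha\Omega .$$

*(ii) There is a free solution $(\phi_+,\psi_+,\chi_+)$ such that, for $t\ge1$,*
$$\|\partial(\chi-\chi_+)\|_{L^2}\le Ct^{-1},\qquad\|\partial(\psi-\psi_+)\|_{L^2}\le Ct^{-2},\qquad\|\partial(\phi-\phi_+)\|_{L^2}\le Ct^{-1/3}.$$
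*The analogous statement holds for $t\to-\infty$.*

*(iii) If data supported in a fixed ball converge in $C^\infty$ to the given data, then $\phi$, $\psi/\Omega$ and $\chi/\Omega$ converge uniformly on all of Minkowski space.*

### 5.1 Solutions on the Einstein cylinder

> **Box 2: Conformal transformations**
>
> The map $T\pm R=2\arctan(t\pm r)$ sends Minkowski space onto the region $D_1=\{|T|+R<\pi\}$ of the cylinder $\mathbb R\times S^3$, where $R$ is the polar angle on $S^3$. The metric of the cylinder is $g=\Omega^2\eta$, with $\Omega=\cos T+\cos R$. The translations $\partial_\mu$ extend to smooth conformal Killing fields on the cylinder, and $\partial_\mu\Omega/\Omega$ extends smoothly [16,18].
>
> The conformally covariant operators of orders two and four [21] are $\Box_g+1$ and $P_g=\Box_g^2+4\partial_T^2$. They satisfy
> $$(\Box_g+1)(\chi/\Omega)=\Omega^{-3}\Box\chi,\qquad P_g\phi=\Omega^{-4}\Box^2\phi .$$

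With $X=\chi/\Omega$, the system (20) is equivalent on $D_1$ to

$$
P_g\phi=U(X),\qquad(\Box_g+1)X+\phi\,U'(X)+U_0'(X)=0 .\tag{21}
$$

These equations make sense on the whole cylinder and are invariant under its isometries. Their Cauchy data are $\partial_T^j\phi$ for $j\le3$, together with $X$ and $\partial_TX$.

We claim that *all smooth data on $S^3$ have a unique smooth solution of (21) on $\mathbb R\times S^3$, which depends continuously on the data.*

Smooth data on $S^3$ restrict to smooth data for (20) on $\mathbb R^3$. Result 1 needs no decay at infinity, so it gives a solution on all of $D_1$. Applying it at the antipodal point gives a solution on $D_2=\{|T|<R\}$.

In the first chart the overlap $D_1\cap D_2$ is the set $\{|t|<r\}$. This is the domain of dependence of $\mathbb R^3\setminus\{0\}$, so the two solutions agree there by (a). The union $D_1\cup D_2$ contains the slab $|T|<\pi/2$.

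We now restart at $T=\pm\pi/4$ and repeat. Successive solutions agree on overlaps, again by uniqueness in the charts. Any compact time interval is covered in finitely many steps, each of which is continuous in the data. This proves the claim.

### 5.2 Decay and scattering in Minkowski space

Compactly supported data on $\mathbb R^3$ extend by zero to smooth data on $S^3$. Hence $\phi$ and $X$ are smooth on the compact closure of $D_1$. So is

$$
\psi/\Omega=\Omega\,\Box_g\phi-2g^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\phi .
$$

The properties of $\partial_\mu$ in Box 2 now give (i). Continuous dependence on the same compact set gives (iii).

For $s\ge2$ and $t\ge0$ we have

$$
\int\Omega^s\,d\mathbf x\le C\langle t\rangle^{2-s}\int_0^\infty\langle t-r\rangle^{-s}dr\le C\langle t\rangle^{2-s}.\tag{22}
$$

The case $s=2$ shows that the gradient energies of $\chi$ and $\psi$ are bounded for all time. The cases $s=6$, $8$ and $24/5$ give, for $t\ge1$,

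$$
\|\Box\chi\|_{L^2}\le Ct^{-2},\qquad\|U(\chi)\|_{L^2}\le Ct^{-3},\qquad\|U(\chi)\|_{L^{6/5}}\le Ct^{-7/3}.\tag{23}
$$

Let $|D|=\sqrt{-\Delta}$, and let

$$
K_+f(t)=\int_t^\infty\frac{\sin((\tau-t)|D|)}{|D|}\,f(\tau)\,d\tau
$$

be the advanced solution of $\Box z=f$. By Plancherel's theorem and Sobolev's inequality,

$$
\|\partial K_+f(t)\|_{L^2}\le\int_t^\infty\|f\|_{L^2}\,d\tau,\qquad\|K_+f(t)\|_{L^2}\le C\int_t^\infty\|f\|_{L^{6/5}}\,d\tau .
$$

In particular $\|K_+U(\chi)\|_{L^2}\le Ct^{-4/3}$, which is integrable in time. Define

$$
\chi_+=\chi-K_+\Box\chi,\qquad\psi_+=\psi-K_+U(\chi),\qquad\phi_+=\phi-K_+K_+U(\chi).
$$

Then $\Box\chi_+=\Box\psi_+=0$ and $\Box\phi_+=\psi_+$. The rates in (ii) follow from (23), and the case $t\to-\infty$ follows by time reversal. Result 2 is proved.

Already for the free equation $\Box^2\phi=0$, the norm $\|\partial\phi\|_{L^2}$ can grow linearly in time while $\phi$ stays bounded. By (ii), the interaction causes no growth beyond that of a free solution.

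**Exchange of energy.** The ghost is not inert in these solutions. The conserved energy is $E_\chi+E_\Phi$, where

$$
E_\chi=\int\big(\tfrac12|\partial_t\chi|^2+\tfrac12|\nabla\chi|^2+\phi U+U_0\big)d\mathbf x,\qquad
E_\Phi=\int\big(\tfrac12\psi^2-\partial_t\phi\,\partial_t\psi-\nabla\phi\cdot\nabla\psi\big)d\mathbf x .
$$

By (i) and (22), $dE_\chi/dt=\int U\,\partial_t\phi\,d\mathbf x=O(t^{-2})$. Both energies therefore have finite limits.

As an example take $U_0=0$, zero data for $\Phi$, and $\partial_t\chi=0$ initially. Let $\chi(0,\mathbf x)=\chi_0(\mathbf x/\lambda)$, where $\chi_0\in C_c^\infty$ is a nonzero constant on the unit ball. Then $E_\Phi(0)=0$, and $E_\chi(0)$ is proportional to $\lambda$.

For $t\ge0$ we have $\phi=\frac1{8\pi}\int_{\Gamma_p}U$, so $\phi\ge0$ and $\partial_t\phi\ge0$. Thus $E_\chi$ has a nonnegative density and never decreases. In the region $r\le\lambda-t$ the solution is homogeneous and independent of $\lambda$, and its $\chi$ energy density at $t=1$ is positive. Hence $E_\chi(\infty)\ge c\lambda^3$ for $\lambda\ge2$, with $c>0$.

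*Positive and negative energy are thus produced in amounts that can exceed the initial energy by an arbitrarily large factor, and yet the production always saturates.*

### 5.3 De Sitter space

De Sitter space is the slab $|T|<\pi/2$ with the metric $\omega^{-2}g$. Here $\omega=H\cos T=H/\cosh Ht$, and $t$ is now the global proper time. We choose units in which $2H^2=1$. In this subsection $\Box$ is the de Sitter wave operator. The two covariant operators of Box 2 become $\Box+1$ and $\Box(\Box+1)$ [21].

With $U$ and $U_0$ still homogeneous quartic forms, consider

$$
{\cal L}=\tfrac12\big[(\partial\phi_1)^2-\phi_1^2\big]-\tfrac12(\partial\phi_2)^2+\tfrac12\big[(\partial\chi)^2-|\chi|^2\big]-(\phi_1+\phi_2)U(\chi)-U_0(\chi).\tag{24}
$$

This contains the model (1) with $m_1=m=1$ and $m_2=0$.

The equations $(\Box+1)\phi_1=-U$ and $\Box\phi_2=U$ are equivalent to $\Box(\Box+1)\phi=U$, through $\phi_1=-\Box\phi$ and $\phi_2=\phi-\phi_1$. Hence $\phi$ and $X=\chi/\omega$ satisfy (21). By Sec. 5.1 they exist and are smooth on the closed slab $|T|\le\pi/2$. Since

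$$
\phi_1=-\omega^2\Box_g\phi+2\omega\,g^{\mu\nu}\partial_\mu\omega\,\partial_\nu\phi ,
$$

we have obtained the following.

**Result 3.** *For the theory (24) on de Sitter space, all smooth data on the sphere $t=0$ have a global smooth solution, and*

$$
|\phi_2|\le C,\qquad|\phi_1|+|\chi|\le Ce^{-H|t|}.
$$

## 6. Conclusion

The classical stability found in [1] for free fields of indefinite signature survives certain polynomial interactions in four dimensions, for initial data of any size. In the family (3), with $\phi$ along a null direction, the sign of the single number $\mu_1$ decides between global regularity and blow-up. In the conformally invariant case all compactly supported data lead to bounded, stable solutions that scatter. The proofs use neither integrability nor a positive conserved quantity. They rest on the monotonicity (10), and the cancellation of the light cone singularity that leads to it requires fields of both signs.

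Several questions remain open. For the massive models in Minkowski space we have excluded blow-up, but we have not obtained bounds that are uniform in time. The case $\mu_0<0$ is not covered, nor are the potentials studied numerically in [8,9]. All our results are classical, and they do not bear on the decay of the quantum vacuum [22].
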